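\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{A shortcut from Muckenhoupt to H\"older for double phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamadze, Diening, Kopaliani and Ok proved that solutions of the double phase
equation are H\"older continuous when the integrand satisfies a Muckenhoupt-type
condition. We give a short, self-contained proof of their theorem, with the same
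estimate and the same dependence of the constants. It uses no reverse H\"older
inequality, no left-openness and no Sobolev inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about local minimizers of the double phase energy
\[
  \int_\Omega \phi(x,\abs{\nabla v})\,dx,
  \qquad \phi(x,t):=\tfrac1p t^p+\tfrac1q a(x)t^q,
\]
on an open set $\Omega\subset\RR^n$. Here $1<p<q<\infty$, and the coefficient
$a\colon\RR^n\to[0,\infty)$ may vanish on large sets, jump or be unbounded. The
associated equation is
\begin{equation}\label{eq:pde}
  -\divergence\big(\abs{\nabla u}^{p-2}\nabla u
  +a(x)\abs{\nabla u}^{q-2}\nabla u\big)=0 \quad\text{in }\Omega.
\end{equation}
The energy goes back to Zhikov's work on the Lavrentiev phenomenon~\cite{Zhi95}.
For $a\in C^{0,\alpha}$ and $\frac qp\le 1+\frac\alpha n$, its regularity theory is
due to Baroni, Colombo and Mingione~\cite{CM15,BCM18}. For linear equations, on the
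other hand, Fabes, Kenig and Serapioni~\cite{FKS82} obtained H\"older continuity
with no smoothness at all, the degeneracy being controlled by an $A_2$ weight.

Adamadze, Diening, Kopaliani and Ok~\cite{ADKO26} brought the two settings together.
They write $\phi\in\mathcal A$ if
\begin{equation}\label{eq:A}
  [\phi]_{\mathcal A}:=\sup_{Q\text{ cube}}
  \frac{\norm{\one_Q}_\phi\,\norm{\one_Q}_{\phi^*}}{\abs Q}<\infty;
\end{equation}
the norms are recalled in Section~\ref{sec:model}. With the notation
\[
  \mean f_E:=\fint_E f\,dx,\qquad M_Ef:=\fint_E\abs f\,dx,\qquad
  (M_E\phi)(t):=\fint_E\phi(x,t)\,dx,
\]
their main result \cite[Theorem~1.1]{ADKO26} reads as follows.

\begin{theorem}[H\"older regularity]\label{thm:main}
Suppose that $\phi\in\mathcal A$. There are $\beta\in(0,1)$ and $c>0$, determined by
$n$, $p$, $q$ and $[\phi]_{\mathcal A}$, with the following property. Each weak
solution $u\in W^{1,\phi}(\Omega)$ of~\eqref{eq:pde} is locally H\"older continuous,
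and
\[
  \norm u_{L^\infty(B)}+r^\beta[u]_{C^{0,\beta}(B)}
  \le c\,r\,(M_{4B}\phi)^{-1}\bigg(\fint_{4B}
  \phi\Big(x,\frac{\abs{u-\mean u_{4B}}}{r}\Big)dx\bigg)+c\,M_{4B}u
\]
whenever $B$ is a ball of radius $r$ with $4B\Subset\Omega$ and
$\int_{4B}\phi(x,\abs{\nabla u})\,dx\le1$.
\end{theorem}

Here $[u]_{C^{0,\beta}(B)}$ is the supremum of $\abs{u(x)-u(y)}/\abs{x-y}^\beta$ over
distinct $x,y\in B$.

The proof in~\cite{ADKO26} starts from a generalized Jensen inequality (Theorem~2.5
there), which is derived through a study of $\phi^*$. This inequality is then improved
twice. The theory of $A_\infty$ weights gives a reverse H\"older inequality and, from
it, a Sobolev--Poincar\'e inequality (Theorems~2.15 and~2.23). These feed the
superlinear iteration of De~Giorgi~\cite{DG57}. The left-openness theorem
\cite[Theorem~5.4.15]{DHHR11} gives the second improvement (Lemma~2.17), which is
combined with De~Giorgi's isoperimetric inequality (Lemma~3.6).

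We know of no other proof of Theorem~\ref{thm:main}. The Harnack inequality of Tran
and Nguyen~\cite{TN26} takes these tools, including Lemma~3.6, from~\cite{ADKO26}.
The multi-phase results of~\cite{NT26} use reverse H\"older inequalities and, for two
phases, require the stronger hypothesis $a\in A_q$. For a related theory with variable
exponents see~\cite{ABD26}.

Our aim is to show that neither improvement is needed. There are three steps.
\begin{enumerate}
\item The generalized Jensen inequality follows from one application of H\"older's
inequality, because $\norm f_\phi^q$ is bounded by the modular of $f$ on the unit ball
(Lemma~\ref{lem:jensen}). A telescoping sum turns it into a Poincar\'e inequality with
no gain of integrability (Lemma~\ref{lem:poincare}).
\item This already gives local boundedness (Theorem~\ref{thm:sup}). We truncate $u$
from below at the largest of its averages over the cubes of a fine grid. On a smaller
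ball, the truncation retains as small a fraction of the energy as we like. We repeat
this along balls shrinking to a point.
\item The resulting bound is in terms of the energy of a truncation. Integrated over
the truncation level, it combines with a logarithmic Caccioppoli inequality to give
the decay of the oscillation (Lemma~\ref{lem:positive}).
\end{enumerate}
Jensen's inequality requires the modular to be at most one. We apply it only to
gradients of truncations of $u$ and to controlled multiples of them, so this
restriction causes no extra work.

Several of the ideas are borrowed. Adaptively chosen levels on shrinking balls were
used by Kilpel\"ainen and Mal\'y~\cite{KM94}. Closest to our second step is Wang's
linear iteration for uniformly elliptic equations \cite[Section~1]{Wan23}, where the
gain at each stage comes from the Sobolev inequality. We obtain the gain by playing the
Poincar\'e inequality on small cubes against the Caccioppoli inequality on a large
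ball, a device from the work of Colding and Minicozzi~\cite{CM97} and
Kleiner~\cite{Kle10} on harmonic functions of polynomial growth. The logarithmic
estimate, and its use for H\"older continuity, are Moser's~\cite{Mos60}; see
\cite{Lie91,BHHK21} for related test functions under Orlicz growth. Telescoping of
averages is standard~\cite{HK00}. The statements of Lemmas~\ref{lem:jensen},
\ref{lem:poincare} and~\ref{lem:positive} are, up to small changes, contained
in~\cite{ADKO26}, as is the insight that Jensen's inequality is the right starting
point. All three are proved here from scratch.

Section~\ref{sec:spaces} contains the first step and Section~\ref{sec:regularity} the
other two. The results of~\cite{ADKO26} on the maximal operator and on Sobolev
embeddings are of independent interest; we neither use nor reprove them.

\section{The model and two inequalities}\label{sec:spaces}

We fix the notation and then derive the two consequences of~\eqref{eq:A} on which the
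rest of the paper is built.

\subsection{The model and its function spaces}\label{sec:model}

We assume $\phi\in\mathcal A$ throughout. The symbol $\lesssim$ denotes an inequality
up to a constant that depends only on $n$, $p$, $q$ and $[\phi]_{\mathcal A}$. Cubes
have sides parallel to the axes. For measurable functions, $\sup$, $\inf$ and
$\osc=\sup-\inf$ are meant in the essential sense.

Let $\phi^*(x,s):=\sup_{t\ge0}(st-\phi(x,t))$. We set
\[
  \norm f_\phi:=\inf\Big\{\lambda>0:\int_{\RR^n}\phi(x,\abs f/\lambda)\,dx\le1\Big\}
\]
and define $\norm f_{\phi^*}$ in the same way. Since $\norm{\one_Q}_\phi<\infty$, the
coefficient $a$ is locally integrable. Integrating $st\le\phi(x,t)+\phi^*(x,s)$ gives
H\"older's inequality
\begin{equation}\label{eq:holder}
  \int_{\RR^n}\abs{fg}\,dx\le2\norm f_\phi\norm g_{\phi^*}.
\end{equation}
For $s,t\ge0$ we have
\begin{equation}\label{eq:scaling}
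  \min\{s^p,s^q\}\,\phi(x,t)\le\phi(x,st)\le\max\{s^p,s^q\}\,\phi(x,t),
\end{equation}
and the same holds for $(M_E\phi)(t)=\frac1pt^p+\frac1q\mean a_Et^q$. So in estimates
with $\lesssim$, constant factors may be moved into and out of $\phi$, $M_E\phi$ and
$(M_E\phi)^{-1}$. We do this without comment.

The space $W^{1,\phi}(\Omega)$ consists of all $u\in W^{1,1}_{\mathrm{loc}}(\Omega)$
for which $\phi(\cdot,\abs u)$ and $\phi(\cdot,\abs{\nabla u})$ are integrable over
$\Omega$. As in~\cite{ADKO26}, such a $u$ is a weak solution of~\eqref{eq:pde} if
\begin{equation}\label{eq:weak}
  \int_\Omega\big(\abs{\nabla u}^{p-2}\nabla u
  +a\abs{\nabla u}^{q-2}\nabla u\big)\cdot\nabla\psi\,dx=0
\end{equation}
for all $\psi\in W^{1,1}_0(\Omega)\cap W^{1,\phi}(\Omega)$.

Besides Lebesgue's differentiation theorem and the chain rule, we quote only the
classical $L^1$ Poincar\'e inequality, in the following form. If $E$ is a ball or a
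cube, $F\subset E$ has positive measure and $v\in W^{1,1}(E)$, then
\begin{equation}\label{eq:L1}
  \abs{\mean v_F-\mean v_E}\le M_F(v-\mean v_E)
  \le c(n)\,\frac{\abs E}{\abs F}\,\diam(E)\,M_E(\nabla v).
\end{equation}

\subsection{Generalized Jensen's inequality}

The next lemma is the only place where the bound~\eqref{eq:A} is used directly.

\begin{lemma}[Generalized Jensen's inequality]\label{lem:jensen}
Let $E$ be a ball or a cube, and let $\int_E\phi(x,\abs f)\,dx\le1$. Then
\[
  \int_E\phi(x,M_Ef)\,dx\lesssim\int_E\phi(x,\abs f)\,dx.
\]
\end{lemma}

\begin{proof}
We may assume that $f=0$ outside $E$ and that
$\lambda:=\int_E\phi(x,\abs f)\,dx>0$. Let $Q$ be the smallest cube containing $E$. We
have
\[
  \norm f_\phi^q\le\lambda
  \qquad\text{and}\qquad
  \frac1q\int_Qa\,dx\le\norm{\one_Q}_\phi^q.
\]
Indeed, $\lambda\le1$ and~\eqref{eq:scaling} give
$\int\phi(x,\lambda^{-1/q}\abs f)\,dx\le1$, which is the first bound. The second
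follows from $\frac1qa(x)t^q\le\phi(x,t)$. Now \eqref{eq:holder}, \eqref{eq:A} and
$\abs Q\lesssim\abs E$ yield
\[
  \frac1q\int_Ea\,(M_Ef)^q\,dx
  \le\norm{\one_Q}_\phi^q
  \bigg(\frac{2\norm f_\phi\norm{\one_Q}_{\phi^*}}{\abs E}\bigg)^q
  \lesssim\lambda.
\]
The remaining term $\frac1p\abs E(M_Ef)^p$ is at most $\lambda$ by the ordinary Jensen
inequality.
\end{proof}

\subsection{Poincar\'e inequality}

Summing over dyadic scales gives the second inequality.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
Let $Q$ be a cube, and let $v\in W^{1,1}(Q)$ satisfy
$\int_Q\phi(x,\abs{\nabla v})\,dx\le1$. Then
\[
  \int_Q\phi\Big(x,\frac{\abs{v-\mean v_Q}}{\diam Q}\Big)dx
  \lesssim\int_Q\phi(x,\abs{\nabla v})\,dx.
\]
\end{lemma}

\begin{proof}
For $i\ge0$ split $Q$ into $2^{in}$ congruent cubes $P$ and put
$T_if:=\sum_P\one_P\mean f_P$. Then $T_0v=\mean v_Q$ and $T_iv\to v$ a.e.\ in $Q$.
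By~\eqref{eq:L1}, $\abs{T_{i+1}v-T_iv}\lesssim2^{-i}\diam(Q)\,T_i\abs{\nabla v}$.
Hence, by convexity,
\[
  \phi\Big(x,\frac{\abs{v-\mean v_Q}}{\diam Q}\Big)
  \lesssim\phi\Big(x,\sum_{i\ge0}2^{-i-1}T_i\abs{\nabla v}\Big)
  \le\sum_{i\ge0}2^{-i-1}\phi(x,T_i\abs{\nabla v}).
\]
Integrate over $Q$ and note that Lemma~\ref{lem:jensen}, applied on each $P$, gives
$\int_Q\phi(x,T_i\abs{\nabla v})\,dx\lesssim\int_Q\phi(x,\abs{\nabla v})\,dx$ for
every $i$.
\end{proof}

\section{Regularity of solutions}\label{sec:regularity}

From now on $u\in W^{1,\phi}(\Omega)$ is a weak solution of~\eqref{eq:pde}. We call a
ball $B$ \emph{admissible} if
\[
  4B\Subset\Omega\qquad\text{and}\qquad\int_{4B}\phi(x,\abs{\nabla u})\,dx\le1.
\]
Given such a ball, we write $r$ for its radius and $\Phi:=M_{4B}\phi$. For
$k\in\RR$ the functions $k\pm u$ are again solutions, with the same admissible balls.

\subsection{Energy estimate and local boundedness}

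We state the Caccioppoli inequality in a form that covers both truncations and the
logarithmic estimate.

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $B_\varrho\subset B_R\Subset\Omega$ be concentric balls of radii $\varrho<R$. Let
$g\colon\RR\to\RR$ be monotone, Lipschitz and $C^1$ except possibly at one point,
where we put $g':=0$. If $h\ge0$ is measurable and $\abs{g(u)}\le h\,\abs{g'(u)}$
a.e.\ in $B_R$, then
\[
  \int_{B_\varrho}\abs{g'(u)}\,\phi(x,\abs{\nabla u})\,dx
  \lesssim\int_{B_R}\abs{g'(u)}\,\phi\Big(x,\frac h{R-\varrho}\Big)dx.
\]
\end{lemma}

\begin{proof}
Pick $\eta\in C_c^\infty(B_R,[0,1])$ equal to one on $B_\varrho$ with
$\abs{\nabla\eta}\le2/(R-\varrho)$. Since $g$ is Lipschitz and $a$ is locally
integrable, $\psi=\eta^qg(u)$ is allowed in~\eqref{eq:weak}. As $g'$ does not change
sign, we get
\begin{align*}
  I&:=\int_{B_R}\eta^q\abs{g'(u)}\,\phi(x,\abs{\nabla u})\,dx\\
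  &\le\int_{B_R}\abs{g'(u)}\,\eta^{q-1}
  \big(\abs{\nabla u}^{p-1}+a\abs{\nabla u}^{q-1}\big)\frac{2qh}{R-\varrho}\,dx.
\end{align*}
For $\gamma\in\{p,q\}$ we have $(q-1)\frac\gamma{\gamma-1}\ge q$, so Young's
inequality gives
$\eta^{q-1}t^{\gamma-1}s\le\frac1{2\gamma}\eta^qt^\gamma+c(\gamma)s^\gamma$ for
$s,t\ge0$. Thus
\[
  I\le\tfrac12I+c\int_{B_R}\abs{g'(u)}\,\phi\Big(x,\frac h{R-\varrho}\Big)dx,
\]
and the claim follows because $I$ is finite.
\end{proof}

The following estimate is the heart of the proof.

\begin{theorem}[$L^\infty$-estimate]\label{thm:sup}
Let $B$ be admissible, and let $v=\max\{u,k\}$ with $k\in[-\infty,\infty)$. Then
\[
  \sup_{2B}v-\mean v_{3B}\lesssim rG,
  \qquad\text{where}\quad
  G:=\Phi^{-1}\bigg(\fint_{3B}\phi(x,\abs{\nabla v})\,dx\bigg).
\]
\end{theorem}

\begin{proof}
Fix a Lebesgue point $z\in2B$ of $v$. Put $r_j:=4^{-j}r$ for $j\ge0$, and let
$B_0:=3B$ and $B_j:=B(z,r_j)$ for $j\ge1$. Let $\delta\in(0,\frac12)$, to be chosen
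below. For each $j\ge0$, tile $\RR^n$ by cubes of diameter $\delta r_j$, and let
$\mathcal P_j$ be the finite family of those that meet $2B_{j+1}=B(z,r_j/2)$. They
all lie in $B(z,r_j)\subset B_j$. Starting from $k_0:=k$, define
\[
  v_j:=\max\{u,k_j\},\qquad
  k_{j+1}:=\max_{P\in\mathcal P_j}\mean{v_j}_P,\qquad
  e_j:=\int_{B_j}\phi(x,\abs{\nabla v_j})\,dx.
\]
Since $v_j\ge k_j$, we have $k_{j+1}\ge k_j$. Therefore $v=v_0\le v_j$ and
$v_{j+1}=\max\{v_j,k_{j+1}\}$. Moreover
$\nabla v_j=\one_{\{u>k_j\}}\nabla u$, so $e_j\le1$.

\smallskip
\emph{Step 1: the energies decay.}
On each $P\in\mathcal P_j$ we have $(u-k_{j+1})_+\le\abs{v_j-\mean{v_j}_P}$. Apply
Lemma~\ref{lem:cacc} on $B_{j+1}\subset2B_{j+1}$ with $g(s)=(s-k_{j+1})_+$ and
$h=g(u)$. Then use~\eqref{eq:scaling}, and Lemma~\ref{lem:poincare} on each $P$. This
gives
\begin{align*}
  e_{j+1}&\lesssim\int_{2B_{j+1}}\phi\Big(x,\frac{(u-k_{j+1})_+}{r_j}\Big)dx\\
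  &\le\delta^p\sum_{P\in\mathcal P_j}\int_P
  \phi\Big(x,\frac{\abs{v_j-\mean{v_j}_P}}{\delta r_j}\Big)dx
  \lesssim\delta^pe_j,
\end{align*}
with constants independent of $\delta$ and $j$. We fix
$\delta=\delta(n,p,q,[\phi]_{\mathcal A})$ so small that $e_{j+1}\le4^{-nq}e_j$ for
all $j\ge0$.

\smallskip
\emph{Step 2: the averages of the gradients stay bounded.}
Let $f_j:=4^{jn}\one_{B_j}\abs{\nabla v_j}$. By~\eqref{eq:scaling} and Step~1,
\[
  \int_{4B}\phi(x,f_j)\,dx\le4^{jnq}e_j\le e_0\le1.
\]
Lemma~\ref{lem:jensen} on $4B$ now gives
$\Phi(M_{4B}f_j)\lesssim e_0/\abs{4B}\le\Phi(G)$. Hence
\[
  M_{B_j}(\nabla v_j)\le4^nM_{4B}f_j\lesssim G.
\]

\smallskip
\emph{Step 3: telescoping.}
Let $m_j:=\mean{v_j}_{B_j}$. From $v_{j+1}=\max\{v_j,k_{j+1}\}$ we obtain
\[
  m_{j+1}-m_j\le M_{B_{j+1}}(v_j-m_j)+\abs{k_{j+1}-m_j}
  \lesssim r_jM_{B_j}(\nabla v_j)\lesssim4^{-j}rG.
\]
The middle inequality is~\eqref{eq:L1} with $E=B_j$, used once with $F=B_{j+1}$ and
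once with $F$ a cube of $\mathcal P_j$ on which $v_j$ has average $k_{j+1}$. In both
cases $\abs E/\abs F\lesssim1$, since $\delta$ is now fixed. Summing over $j$, we find
\[
  v(z)-\mean v_{3B}=\lim_{j\to\infty}\mean v_{B_j}-m_0
  \le\sup_j m_j-m_0\lesssim rG.\qedhere
\]
\end{proof}

Take $k=-\infty$ and add the estimates for $u$ and $-u$. Then apply
Lemma~\ref{lem:cacc} on $3B\subset4B$ with $g(s)=s-\mean u_{4B}$ and $h=\abs{g(u)}$.
For every admissible $B$ this yields
\begin{equation}\label{eq:osc}
  \osc_{2B}u\lesssim r\,\Phi^{-1}\bigg(\fint_{4B}
  \phi\Big(x,\frac{\abs{u-\mean u_{4B}}}r\Big)dx\bigg).
\end{equation}
Every point of $\Omega$ is the center of an admissible ball, so $u$ is locally
bounded.

\subsection{H\"older continuity}

We now apply Theorem~\ref{thm:sup} at a whole range of levels.

\begin{lemma}[Expansion of positivity]\label{lem:positive}
There is $\epsilon=\epsilon(n,p,q,[\phi]_{\mathcal A})\in(0,\frac14]$ with the
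following property. If $B$ is admissible, $u\ge0$ in $4B$, and
$\abs{\{u\ge\nu\}\cap3B}\ge\frac12\abs{3B}$ for some $\nu\ge0$, then
$\inf_{2B}u\ge\epsilon\nu$.
\end{lemma}

\begin{proof}
It suffices to treat $u+2\tau$ for each $\tau>0$, so we may assume that $u>\tau>0$ in
$4B$. Then $\mu:=\inf_{2B}u>0$, and we may also assume that $4\mu<\nu$.

\smallskip
\emph{Step 1: the logarithmic estimate.}
Let $g(s):=\int_{\max\{s,\tau\}}^\infty\frac{dk}{\Phi(k/r)}$. For $s>\tau$ we have
$\abs{g'(s)}=1/\Phi(s/r)$ and, by~\eqref{eq:scaling},
\begin{equation}\label{eq:g}
  g(s)\le\frac1{\Phi(s/r)}\int_s^\infty\Big(\frac sk\Big)^p\,dk
  =\frac s{p-1}\,\abs{g'(s)}.
\end{equation}
So Lemma~\ref{lem:cacc} applies on $3B\subset4B$ with $h=u/(p-1)$ and gives
\begin{equation}\label{eq:log}
  \fint_{3B}\abs{g'(u)}\,\phi(x,\abs{\nabla u})\,dx
  \lesssim\fint_{4B}\frac{\phi(x,u/r)}{\Phi(u/r)}\,dx
  \le\fint_{4B}\Big(1+\frac{a}{\mean a_{4B}}\Big)dx\le2.
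\end{equation}
Here we compared $\phi$ and $\Phi$ term by term. If $\mean a_{4B}=0$, then $a=0$
a.e.\ in $4B$ and the quotient $a/\mean a_{4B}$ is read as zero.

\smallskip
\emph{Step 2: integration over the levels.}
For $k\in(4\mu,\nu)$ let $v:=\max\{-u,-k\}$. Then $\sup_{2B}v=-\mu\ge-k/4$. Also
$\mean v_{3B}\le-k/2$, because $v\le0$ on $3B$ and $v=-k$ on at least half of $3B$.
Theorem~\ref{thm:sup} for the solution $-u$ therefore gives
\[
  \Phi(k/r)\lesssim\fint_{3B}\phi(x,\abs{\nabla v})\,dx
  =\fint_{3B}\one_{\{u<k\}}\,\phi(x,\abs{\nabla u})\,dx.
\]
Divide by $k\,\Phi(k/r)$ and integrate over $k\in(4\mu,\nu)$. By Fubini's theorem,
\eqref{eq:g} and~\eqref{eq:log},
\begin{align*}
  \log\frac\nu{4\mu}
  &\lesssim\fint_{3B}\phi(x,\abs{\nabla u})
  \int_{u(x)}^\infty\frac{dk}{k\,\Phi(k/r)}\,dx\\
  &\le\fint_{3B}\phi(x,\abs{\nabla u})\,\frac{g(u)}u\,dx\lesssim1.
\end{align*}
Thus $\nu\lesssim\mu$, with a constant independent of $\tau$.
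\end{proof}

The theorem follows by the usual iteration of oscillations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be admissible. As $u$ is locally bounded, $\omega:=\osc_{4B}u$ is finite. The
solutions $u-\inf_{4B}u$ and $\sup_{4B}u-u$ are nonnegative in $4B$ and add up to
$\omega$. So one of them is at least $\omega/2$ on at least half of $3B$. By
Lemma~\ref{lem:positive}, that one is at least $\epsilon\omega/2$ on $2B$. Hence
\begin{equation}\label{eq:decay}
  \osc_{2B}u\le2^{-\beta}\osc_{4B}u,
\end{equation}
where $\beta\in(0,1)$ is defined by $2^{-\beta}=1-\epsilon/2$.

If $z\in B$ and $0<\varrho\le r$, then $B(z,\varrho)\subset2B$, so $B(z,\varrho/4)$ is
admissible too. Iterating~\eqref{eq:decay} on these balls gives
\[
  \osc_{B(z,\varrho)}u\le\Big(\frac{2\varrho}r\Big)^\beta\osc_{2B}u.
\]
Therefore $u$ has a continuous representative in $B$, and it satisfies
$r^\beta[u]_{C^{0,\beta}(B)}\le2\osc_{2B}u$. (For pairs of points at distance at
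least $r$ the required bound is trivial.) Finally,
\[
  \norm u_{L^\infty(B)}\le\osc_{2B}u+M_{2B}u\le\osc_{2B}u+2^nM_{4B}u.
\]
Inserting~\eqref{eq:osc} in the last two bounds gives the estimate of the theorem.
Since admissible balls cover $\Omega$, the solution is locally H\"older continuous.
\end{proof}

\begin{remark}[More general equations]
The equation entered only through Lemma~\ref{lem:cacc}, applied to the functions
$k\pm u$. That lemma holds, with the same proof, for weak solutions of
$\divergence F(x,u,\nabla u)=0$, where $F$ is a Carath\'eodory field with
\[
  F(x,s,\xi)\cdot\xi\ge\phi(x,\abs\xi),\qquad
  \abs{F(x,s,\xi)}\le L\big(\abs\xi^{p-1}+a(x)\abs\xi^{q-1}\big).
\]
This class of equations is preserved by $u\mapsto k\pm u$. So Theorem~\ref{thm:main}
holds for it, with $\beta$ and $c$ depending also on $L$.
\end{remark}

\end{document}
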